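\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Density-matrix renormalization-group method in momentum space for Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The momentum-space density-matrix renormalization-group (DMRG) method is extended to Coulomb-type interactions, for which existing constructions keep of order $N^2$ composite operators on $N$ momentum points. It is proved that $O(N\log N\log^2(N/\delta))$ operators in two dimensions, and $O(N^{4/3}\log^2(N/\delta))$ in three, reproduce the Hamiltonian to accuracy $\delta$ in operator norm. The operators carry definite momentum and obey a sparse recursion. For the unscreened lattice Coulomb potential at inverse-polynomial accuracy, lower bounds of order $N\log N$ and $N^{4/3}$ are proved for every ordering of the momentum points. The construction is therefore optimal up to the factor $\log^2(N/\delta)$.
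\end{abstract}

\maketitle

The DMRG method of White~\cite{white} was formulated in momentum space by Xiang~\cite{xiang}. In this form it conserves total momentum, and it has been applied to the Hubbard model in one and two dimensions~\cite{xiang,nishimoto,ehlers,corbett}. It rests on a set of composite operators through which two blocks of momentum points interact. Xiang showed that $O(N)$ of them suffice for the Hubbard model on $N$ sites, and for any potential $V(q-q')$ which is a sum of a fixed number of products $f(q)g(q')$. For a general Coulomb-type potential his count is of order $N^2$, which confines the method to small lattices. In this paper we reduce this count to a nearly linear one in 2D. We also determine the smallest possible count, up to a squared logarithm, in every dimension $d\ge2$.

The count $N^2$ has remained the standard one for general two-body interactions~\cite{martin,chan,bachmayr}. Automatic constructions and numerical compression can lower it for a given model~\cite{corbett,ren,parker}, but to our knowledge no subquadratic bound has been proved for the Coulomb interaction in plane waves. More is known in real space, where the interaction $\sum v_{ij}n_in_j$ has only two indices. There one can use sums of exponentials~\cite{crosswhite}, singular value decompositions~\cite{stoudenmire} or hierarchical matrices~\cite{lin,ceruti}. The closest work is that of Lin and Tong~\cite{lin}. Like them, we borrow the block partition of the fast multipole and hierarchical matrix methods~\cite{greengard,hackbusch}. Applied to the four-index interaction in momentum space, this partition alone gives about $N^{3/2}$ operators in 2D. The rest of the reduction comes from momentum conservation, which ties both scattering electrons to the boundary between the blocks.

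In a DMRG iteration the momentum-spin points $(k\sigma)$ are placed in some order and divided into an initial block $A$ and a final block $B$. The Hamiltonian is written as a sum of at most $D$ products of an operator in $A$ and an operator in $B$. The number $D$ of stored operators is the bond dimension of the corresponding matrix product operator (MPO)~\cite{chan}. If $m$ states are kept and the operators can be updated by $O(D)$ sums and products, a sweep costs $O(NDm^3)$ for a fixed number of eigensolver iterations.

We consider a periodic lattice with $N=L^d$ sites and label the momentum $2\pi k/L$ by $k\in\mathbb Z_L^d$. The Hamiltonian is
\begin{equation}
H=\sum_{k\sigma}\epsilon_k c^\dagger_{k\sigma}c_{k\sigma}
+\frac1{2N}\sum_{kk'l\sigma\tau}V_{k-k'}\,
c^\dagger_{k\sigma}c^\dagger_{l\tau}c_{l'\tau}c_{k'\sigma},
\qquad l'=k+l-k',
\label{ham}
\end{equation}
where $V_h=V(2\pi h/L)$ for $h\ne0$. We set $V_0=0$, since this term is a constant at fixed particle number. The symbol $|\cdot|$ denotes the periodic maximum norm and $|\cdot|_2$ the Euclidean norm. We call a real, even, periodic function $V$ of {\it Coulomb type} if there are constants $C_0$, $\gamma\ge1$ and $\beta\ge0$ such that
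\begin{equation}
|\partial^\alpha V(q)|\le C_0\,\alpha!\,
\Bigl(\frac{\gamma}{|q|}\Bigr)^{\alpha_1+\cdots+\alpha_d}|q|^{-\beta}
\label{class}
\end{equation}
for all $q\ne0$ and all multi-indices $\alpha$. We verify below that this covers the bare and screened Coulomb potentials. The notation $a\lesssim b$ means that $a/b$ is bounded independently of $L$, of the accuracy $\delta$, and of the length scale $s$ used in the proofs.

The boundary of $A$ consists of the momenta which, for some spin, lie in $A$ and have a nearest neighbor outside it. We call an ordering {\it regular} if, for every block $A$ and every $1\le s\le L$, the boundary can be covered by $O((L/s)^{d-1})$ cubes of side $s$.

The usual orderings are regular. Suppose that a set is monotone, that is, closed under decreasing any coordinate within a box. If $k$ is a boundary point away from the faces of the box, some $k+e_i$ lies outside the set. All cubes farther along the diagonal through the cube of $k$ then lie outside as well. Thus each of the $O((L/s)^{d-1})$ diagonals contains at most one cube with such points, and the faces need only $O((L/s)^{d-1})$ more. Lexicographic ordering gives monotone sets. For nearest-neighbor hopping, ordering by $\epsilon_k$ gives sets monotone in $|k_1|,\dots,|k_d|$ in each orthant, and ordering by $|\epsilon_k-\epsilon_F|$ gives differences of two such sets.

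Our bounds are expressed through
\begin{equation}
F(N)=N\log N\quad(d=2),\qquad F(N)=N^{2-2/d}\quad(d\ge3).
\end{equation}

{\bf Theorem 1.} {\it Let $V$ be of Coulomb type, let the ordering be regular, and let $0<\delta<1$. There is a Hermitian operator $\tilde H$, conserving $N_\uparrow$, $N_\downarrow$ and total momentum, with $\|H-\tilde H\|\le\delta$ on the whole Fock space, which is represented by
\begin{equation}
D\lesssim F(N)\log^2(N/\delta)
\label{upper}
\end{equation}
composite operators of definite momentum. For $d=1$, $D\lesssim N\log(N/\delta)$. When a point is added to a block, the operators are updated by $O(D)$ sums and products.}

Here $\delta$ bounds the error in the total energy. In particular, a DMRG energy for $\tilde H$, increased by $\delta$, is an upper bound on the ground state energy of $H$.

To prove the theorem, we first approximate the matrix $V_{k-k'}$. For $s=1,2,4,\dots$, divide the momenta into cubes of side $s$, which are products of intervals $[as,(a+1)s)\cap[0,L)$. Start with the smallest such $s\ge L$, for which there is a single pair of cubes. Accept a pair $(I,J)$ of side $s$ if $s=1$ or if the periodic distance between $I$ and $J$ is at least $2d\gamma s$. Otherwise replace it by all pairs of its subcubes of side $s/2$. The accepted sets $I\times J$ partition the pairs $(k,k')$. The parent of an accepted pair was not accepted, so
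\begin{equation}
|k-k'|\le\lambda s\quad\text{on }I\times J,\qquad\lambda=4d\gamma+4 .
\label{near}
\end{equation}
Each $I$ therefore has $O(1)$ partners $J$.

For $s=1$ put $\tilde V(k,k')=V_{k-k'}$. For $s>1$ let $\tilde V(k,k')$ be the Taylor polynomial of $V$, of degree less than $n$, about the center of the box $I-J$. In integer units this box has half-width at most $s$ and lies at least $2d\gamma s$ from every singularity. There are at most $d^n$ multi-indices of order $n$, so Eq.~(\ref{class}) gives
\begin{equation}
|V_{k-k'}-\tilde V(k,k')|\le
C_0L^\beta d^n\Bigl(\frac{\gamma s}{2d\gamma s}\Bigr)^n=C_0L^\beta2^{-n}.
\end{equation}
Define $\tilde H$ by using $\tilde V(k,k')$ in Eq.~(\ref{ham}). Since $V$ is real and even, $\tilde V$ is real and symmetric, and $\tilde H$ is Hermitian. The interaction has $4N^3$ terms, so
$\|H-\tilde H\|\le2C_0N^2L^\beta2^{-n}$. This is at most $\delta$ for some $n\lesssim\log(N/\delta)$.

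On $I\times J$ the matrix $\tilde V$ has at most $s^d$ rows and has degree less than $n$ in each component of $k$. Its rank is therefore at most $\min(n,s)^d$, and
\begin{equation}
\tilde V(k,k')=\sum_\mu f_\mu(k)g_\mu(k').
\end{equation}
Each $\mu$ belongs to one accepted pair, with $f_\mu$ supported in $I$ and $g_\mu$ in $J$. Each pair has at most $\min(n,s)^d$ labels $\mu$.

With $\omega=(\mu,p,\sigma,\tau)$, we now introduce the composite operators
\begin{align}
u_1(p)&=\sum_{k\sigma}\tilde V(k,k-p)\,c^\dagger_{k\sigma}c_{k-p,\sigma},&
w_1(p)&=\sum_{l\tau}c^\dagger_{l\tau}c_{l+p,\tau},\nonumber\\
u_2(\omega)&=\sum_kf_\mu(k)\,c^\dagger_{k\sigma}c^\dagger_{p-k,\tau},&
w_2(\omega)&=\sum_{k'}g_\mu(k')\,c_{p-k',\tau}c_{k'\sigma},\label{composite}\\
u_3(\omega)&=\sum_kf_\mu(k)\,c^\dagger_{k\sigma}c_{k-p,\tau},&
w_3(\omega)&=-\sum_{k'}g_\mu(k')\,c^\dagger_{k'-p,\tau}c_{k'\sigma}.\nonumber
\end{align}
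They correspond to the direct, pair and exchange groupings of the four fermion operators. For each $i=1,2,3$, the interaction in $\tilde H$ equals $(2N)^{-1}\sum{:}u_iw_i{:}$, where the colons denote normal ordering and the sum runs over $p$ or $\omega$. Let $(X_\nu,Y_\nu)$ run over all the pairs $(u_i,w_i)$ and $(w_i,u_i)$.

It is convenient to add one fermion operator to a block at a time. List the creation and annihilation operators as $\xi_1,\dots,\xi_{4N}$, following the ordering of the points, with $c^\dagger_{k\sigma}$ immediately before $c_{k\sigma}$. Up to sign, every normal-ordered monomial is a product of $\xi$'s with increasing indices. Let $A$ contain $\xi_1,\dots,\xi_j$. Even $j$ gives the ordinary blocks, and odd $j$ is an intermediate stage at which one point is split. Then
\begin{equation}
\tilde H=H_A+H_B+\sum_{a\le j}\xi_aS'_a+\sum_{b>j}S_b\,\xi_b
+\frac1{2N}\sum_\nu X_\nu^AY_\nu^B .
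\label{split}
\end{equation}
Here $H_A$ and $H_B$ contain the terms lying in a single block. As in Ref.~\cite{xiang}, $S_b$ collects the terms whose only factor in $B$ is $\xi_b$, and $S'_a$ the quartic terms whose only factor in $A$ is $\xi_a$. A superscript $A$ or $B$ restricts both factors of a quadratic operator to that block. The six families $(X_\nu,Y_\nu)$ correspond to the six ways of placing two of four factors in $A$, so every remaining term is counted exactly once.

Call $\nu$ {\it active} if $X^A_\nu\ne0$ and $Y^B_\nu\ne0$. In block $A$ we store the identity, $H_A$, the $\xi_a$, the $S_b$, and the active $X^A_\nu$. There are $4N+2$ operators of the first four kinds, and at most $2N$ active labels with $i=1$.

Consider an active label with $i=2$ or $3$, whose $\mu$ belongs to a pair $(I,J)$ of side $s$. A term of $X^A_\nu Y^B_\nu$ has its factors with momenta $k$ and $k'$ in different blocks, and likewise those with momenta $l$ and $l'$. Momentum conservation and Eq.~(\ref{near}) give
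\begin{equation}
|l-l'|=|k-k'|\le\lambda s .
\end{equation}
All four momenta thus lie within $\lambda s$ of the boundary of $A$ or of the split point. By regularity they lie in $O((L/s)^{d-1})$ cubes of side $s$. This leaves $O((L/s)^{d-1})$ choices for $(I,J)$, each with at most $\min(n,s)^d$ values of $\mu$. Moreover $p=k+l$ or $p=k-l'$, so $p$ takes at most $(2s)^d$ values once $I$ and the cube containing $l$ or $l'$ are fixed. For given $I$ there are therefore only $O(sL^{d-1})$ values of $p$, rather than $N$. Summing over scales,
\begin{equation}
D\le6N+2+O\Bigl(L^{2d-2}\sum_{s=1,2,4,\dots<L}s^{2-d}\min(n,s)^d\Bigr).
\label{count}
\end{equation}
The sum is $O(nL)$ for $d=1$, $O(n^2\log L)$ for $d=2$, and $O(n^2)$ for $d\ge3$. These are the stated bounds.

It remains to update the operators when $\xi=\xi_{j+1}$ joins $A$. In each operator of Eq.~(\ref{composite}), the momentum $p$ fixes the partner of any given factor. Thus $X_\nu$ has at most one term $x_\nu\xi_{a(\nu)}\xi$ with $a(\nu)\le j$, and $Y_\nu$ has at most one term $y_\nu\xi\xi_{b(\nu)}$ with $b(\nu)>j+1$. With absent terms set to zero, Eq.~(\ref{split}) gives
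\begin{align}
H_A&\to H_A+S_{j+1}\xi,\nonumber\\
X^A_\nu&\to X^A_\nu+x_\nu\xi_{a(\nu)}\xi,\label{update}\\
S_b&\to S_b+\frac1{2N}\sum_{\nu:\,b(\nu)=b}y_\nu X^A_\nu\xi .\nonumber
\end{align}
If $\xi=c^\dagger_{k\sigma}$, the term $\epsilon_k\xi$ is also added to $S_{j+2}$.

As $A$ grows, $X^A_\nu$ only gains monomials and $Y^B_\nu$ only loses them. A label which has just become active therefore had $X^A_\nu=0$ at the previous step, and no discarded operator is ever needed. The recursion is linear, with $O(D)$ nonzero coefficients, each a multiple of $1$ or $\xi$. Its coefficient matrices form an MPO for $\tilde H$, and the same matrices applied from the other end generate the operators of block $B$. This proves Theorem~1.

We next show that no other choice of operators or of ordering can remove more than the factor $\log^2(N/\delta)$.

{\bf Theorem 2.} {\it Let $d\ge2$ and $0<\eta<2$. Suppose that $V$ satisfies Eq.~(\ref{class}) with $\beta=d-\eta$, and that $|q|_2^\beta V(q)$ has a nonzero limit as $q\to0$. Fix a sector $(N_\uparrow,N_\downarrow)$ with $N_\uparrow/N$ bounded away from $0$ and $1$. There is a constant $c>0$ such that, for large $L$ and every ordering of the points $(k\sigma)$, any MPO $\tilde H$ which approximates $H$ in norm on this sector to accuracy $\delta\le cL^{-\eta-1}$ has}
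\begin{equation}
D\gtrsim F(N).
\label{lower}
\end{equation}

The Coulomb potential has $\eta=1$, so the accuracy in question is $c/L^2$. For the proof, choose the cut at which $A$ contains $\lfloor N/2\rfloor$ spin-up points. From now on $A$ and $B$ denote sets of spin-up momenta, and the spin index is dropped. The argument has four steps.

1. We find a matrix whose rank is at most $D$. Let $\Phi$ be a set of $N_\uparrow$ momenta. Let $|\Phi\rangle$ be the state in which they are occupied, with the down spins in any fixed plane-wave configuration. For $p\ne0$ put
\[
A_p=\{x\in A\setminus\Phi:\ x-p\in A\cap\Phi\},
\]
and define $B_p$ in the same way. The states $|x,p\rangle=c^\dagger_xc_{x-p}|\Phi\rangle$ are orthonormal. For $x\in A_p$ and $y\in B_{p'}$,
\begin{equation}
M(y,p';x,p)\equiv\langle y,p'|H|x,p\rangle=\frac{\delta_{pp'}}N\,(V_p-V_{y-x}).
\end{equation}
Let $\tilde M$ be the same matrix for $\tilde H$, so that $\|M-\tilde M\|\le\delta$. The state $|\Phi\rangle$ is a product across the cut, and the two excitations lie in different blocks. Each product of an operator in $A$ and an operator in $B$ therefore contributes a matrix of rank at most one. Hence $\operatorname{rank}\tilde M\le D$.

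2. We rescale $M$ so that all length scales have comparable weight. Let $K(h)=L^{-\beta}V_h$, regarded as a convolution operator on $\mathbb Z_L^d$. Its eigenvalues satisfy
\begin{equation}
|\hat K(r)|=\Bigl|\sum_hK(h)e^{2\pi ih\cdot r/L}\Bigr|\lesssim(L/|r|)^\eta,\qquad r\ne0 .
\label{symbol}
\end{equation}
To see this, put $R=4L/|r|\ge8$. Since $|K(h)|\lesssim|h|^{-\beta}$, the terms with $|h|\le2R$ have total absolute value $O(R^\eta)$. This settles the case $R\ge L/4$. Otherwise separate these terms with a smooth cutoff between $R$ and $2R$, and sum the rest by parts twice along the largest component of $r$. By Eq.~(\ref{class}) the result is $O(R^2\sum_{|h|\ge R/2}|h|^{-\beta-2})=O(R^\eta)$, because $\eta<2$.

Next introduce the difference operator of the standard fractional Sobolev seminorm,
\begin{equation}
(\nabla f)(x,x')=|x-x'|^{-(d+\eta)/2}\,[f(x)-f(x')],\qquad x\ne x' .
\end{equation}
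The convolution $\nabla^\dagger\nabla$ has eigenvalues
\[
2\sum_{h\ne0}|h|^{-d-\eta}\Bigl(1-\cos\frac{2\pi h\cdot r}L\Bigr)
\lesssim\sum_{h\ne0}|h|^{-d-\eta}\min\Bigl(1,\frac{|h|^2|r|^2}{L^2}\Bigr)
\lesssim\Bigl(\frac{|r|}L\Bigr)^\eta .
\]
Together with Eq.~(\ref{symbol}), this gives $\|\nabla\|\lesssim1$ and $\|\nabla K\nabla^\dagger\|\lesssim1$.

Let $\nabla_A$ be the direct sum over $p$ of the restrictions of $\nabla$ to $x,x'\in A_p$, and similarly for $\nabla_B$. Put $T=-L^\eta\nabla_BM\nabla_A^\dagger$. The differences remove the constant $V_p$, so each $p$ block of $T$ is a submatrix of $\nabla K\nabla^\dagger$. Thus $\|T\|\lesssim1$. Also $T$ has rank at most $N^2$ and lies within $O(L^\eta\delta)$ of a matrix of rank at most $D$. All but $D$ of its singular values are then $O(L^\eta\delta)$, and
\begin{equation}
\operatorname{Tr}T^\dagger T\lesssim D+N^2L^{2\eta}\delta^2 .
\label{trace}
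\end{equation}

3. We choose $\Phi$. The entry of $T$ for $x,x'\in A_p$ and $y,y'\in B_p$ is
\begin{equation}
T(z)=\frac{K(y-x)-K(y-x')-K(y'-x)+K(y'-x')}
{(|x-x'|\,|y-y'|)^{(d+\eta)/2}} .
\label{entry}
\end{equation}
It depends only on the {\it shape} $z$, by which we mean the quadruple $(x,x',y,y')$ modulo translations. Let ${\cal N}(z)$ be the number of translates of $z$ with $x,x'\in A$ and $y,y'\in B$. A translate meets at most 13 translates, itself included. There are thus at least ${\cal N}({\cal N}-13)$ ordered pairs of disjoint ones.

Such a pair gives an entry of $T$, with $p$ equal to the relative shift, if the first quadruple lies outside $\Phi$ and the second inside. Different pairs give different entries. For a uniformly random $\Phi$, this condition on eight distinct points holds with probability bounded below. Hence some $\Phi$ satisfies
\begin{equation}
\operatorname{Tr}T^\dagger T\gtrsim\sum_zT(z)^2\max\{0,\,{\cal N}(z)[{\cal N}(z)-13]\}.
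\label{shapes}
\end{equation}

4. We find many shapes on every scale. Let $\kappa\ge16$ be a power of two, to be fixed below, and consider $s=2\kappa\,8^j\le L/2$ with $j=0,1,\dots$. Call a cube {\it mixed} if the fraction of its points in $A$ lies in $[1/4,3/4]$. Let ${\cal M}_s$ be the number of mixed cubes among all $N$ translates of a cube of side $s$. We claim that
\begin{equation}
{\cal M}_s\gtrsim sL^{d-1}.
\label{mixed}
\end{equation}
This is clear if ${\cal M}_s\ge N/10$. Otherwise, since the mean fraction is $1/2+o(1)$, at least $N/5$ positions have fraction above $3/4$ and at least $N/5$ have fraction below $1/4$. Join each position of the first kind to each of the second by increasing the coordinates one after another, periodically. A unit step changes the fraction by at most $1/s$, so every path contains at least $s/4$ mixed positions. A position lies on at most $dLN$ paths. Thus ${\cal M}_s\,dLN\ge(N/5)^2s/4$, which proves Eq.~(\ref{mixed}).

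Each mixed cube $Q$ contains a mixed subcube $Q'$ of side $s/\kappa\ge2$. Indeed, a tiling of $Q$ has one tile with fraction at least $1/4$ and one with fraction at most $3/4$. On sliding from one to the other, the fraction changes by at most $1/2$ per step, so it cannot skip the interval $[1/4,3/4]$.

Choose $x\in A\cap Q'$ and $y\in B\cap Q'$. Then choose $x'\in A\cap Q$ at distance at least $s/8$ from $Q'$, and $y'\in B\cap Q$ at distance at least $s/8$ from both $Q'$ and $x'$. The distance conditions exclude at most a fraction $(5/16)^d+4^{-d}<1/6$ of $Q$. There are therefore $\gtrsim s^{4d}$ choices in all, for fixed $\kappa$.

For large $\kappa$, the limit assumed for $V$ gives $|K(y-x)|\gtrsim(s/\kappa)^{-\beta}$. The other three terms in the numerator of Eq.~(\ref{entry}) are $O(s^{-\beta})$. The constants in these two estimates do not depend on $\kappa$, and $\beta>0$. We can thus fix $\kappa$ so that the first term dominates, and then
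\[
T(z)^2\gtrsim s^{-2\beta-2(d+\eta)}=s^{-4d}.
\]

A quadruple lies in at most $s^d$ cubes. We have therefore found $\gtrsim{\cal M}_ss^{3d}$ distinct quadruples, belonging to at most $(2s)^{3d}$ shapes. Since ${\cal M}_s\to\infty$ with $L$, the Cauchy--Schwarz inequality gives $\sum{\cal N}({\cal N}-13)\gtrsim{\cal M}_s^2s^{3d}$ over these shapes. Different scales give different shapes, because $s/8\le|x-x'|<s$. Equations (\ref{trace})--(\ref{mixed}) now yield
\begin{equation}
D+N^2L^{2\eta}\delta^2\gtrsim\sum_s{\cal M}_s^2s^{-d}
\gtrsim L^{2d-2}\sum_ss^{2-d}\gtrsim F(N).
\label{final}
\end{equation}
The second term on the left is at most $c^2L^{2d-2}$ and can be absorbed for small $c$. This proves Theorem~2.

Table~\ref{table} compares these bounds with the earlier count. The sums in Eqs.~(\ref{count}) and (\ref{final}) agree scale by scale, apart from the factor $\min(n,s)^d$. In 2D each octave of momentum transfer costs at least of order $N$ operators, so the strictly linear count of the Hubbard model cannot be attained for the Coulomb potential. Equation~(\ref{final}) also shows that some condition on the ordering is necessary in Theorem~1. If $L$ is even and one checkerboard sublattice of momenta is placed first, then ${\cal M}_s=N$ and $D\gtrsim N^2$.

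We now verify the hypotheses for the potential $v(r)=|r|_2^{-\eta}$, with $0<\eta<d$ and on-site value $U$. Its Ewald sum is
\begin{align}
V(q)&=U+\frac1{\Gamma(\eta/2)}\int_0^\infty u^{\eta/2-1}[\Theta_u(q)-1]\,du,\\
\Theta_u(q)&=\sum_{r\in\mathbb Z^d}e^{-ur^2-iq\cdot r}
=\Bigl(\frac\pi u\Bigr)^{d/2}\sum_{G\in2\pi\mathbb Z^d}e^{-(q+G)^2/4u}.
\end{align}
Take $q\ne0$ in the first Brillouin zone and a complex $\zeta$ with $|\zeta_i-q_i|\le|q|/(4\sqrt d)$. Then $\operatorname{Re}(\zeta+G)^2\ge|q+G|_2^2/2$ for every $G$.

For $u>1$ the first form of $\Theta_u$ gives $|\Theta_u(\zeta)-1|\lesssim e^{-u}$. For $u\le1$ the terms with $G\ne0$ in the second form are bounded. The term $G=0$ contributes at most a constant times
\[
\int_0^\infty u^{(\eta-d)/2-1}e^{-|q|_2^2/8u}\,du\lesssim|q|^{\eta-d}.
\]
Cauchy's estimates now give Eq.~(\ref{class}) with $\beta=d-\eta$ and $\gamma=4\sqrt d$. For real $q\to0$, the term $G=0$ is a positive multiple of $|q|_2^{-\beta}$ up to a bounded remainder, and all other contributions are bounded. Both theorems therefore apply to the lattice Coulomb potential in 2D and 3D.

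Theorem~1 applies more widely. Suppose that $v(r)=\int e^{-ur^2}d\rho(u)$ for a positive measure $\rho$, and let $v_1$ be its value at unit distance. For $u\le1$ we have $|\Theta_u(\zeta)|\lesssim|q|^{-d}$ and $\rho([0,1])\le e\,v_1$. The same argument then gives Eq.~(\ref{class}) with $\beta=d$ and with $C_0$ depending only on $d$, $U$ and $v_1$. This covers all inverse powers and the Ohno and Yukawa potentials, uniformly in the screening length. The construction also needs no periodicity in $k$, provided that distances are taken in the ordinary sense and operators beyond the cutoff are set to zero. Equation~(\ref{upper}) thus holds for the electron gas in a basis of $N$ plane waves, where $V\propto1/|q|_2$ in 2D and $V\propto1/|q|_2^2$ in 3D.

These results concern the representation of the Hamiltonian. They do not bound the number $m$ of retained states, which is governed by the entanglement between momentum points and can grow rapidly with $N$~\cite{ehlers}. Theorem~2 refers to representations valid for all total momenta, as ours and that of Ref.~\cite{xiang} are. We have not optimized the constants or performed numerical calculations, so the lattice size at which the construction overtakes the quadratic one remains to be determined.

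In conclusion, the momentum-space DMRG method does not need a factorizable potential in order to work with a nearly linear number of composite operators. For Coulomb-type interactions in 2D, at inverse-polynomial accuracy, the cost of a sweep falls from $O(N^3m^3)$ to $O(N^2m^3\log^3N)$. For the bare Coulomb potential the smallest possible number of operators is $N\log N$ in 2D and $N^{4/3}$ in 3D, to within a factor $\log^2(N/\delta)$.

\begin{table}[h]
\caption{Order of the number of composite operators for the lattice Coulomb potential. The earlier count is for an exact representation. The upper bounds hold for regular orderings at accuracy $\delta$. The lower bounds hold for all orderings when $\delta\le c/L^2$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{cccc}
$d$ & Ref.~\cite{xiang} & Upper bound (Theorem 1) & Lower bound (Theorem 2)\\ \hline
1 & $N^2$ & $N\log(N/\delta)$ & \\
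2 & $N^2$ & $N\log N\,\log^2(N/\delta)$ & $N\log N$\\
3 & $N^2$ & $N^{4/3}\log^2(N/\delta)$ & $N^{4/3}$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
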